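\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\kk}{\Bbbk}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} (#2)}

\begin{document}

\title[Crystallinity of the entanglement membrane tension]{Crystallinity of the entanglement membrane tension of periodic stabilizer circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Entanglement membrane, Clifford circuit, crystallinity, Newton polytope.}

\begin{abstract}
We consider stabilizer circuits on qudits of prime dimension that are periodic in space and time, with or without measurements. In every dimension, we prove that the tension of the entanglement membrane exists and is the support function of a lattice polytope, and that every centrally symmetric lattice polytope occurs. Piecewise linearity had been observed in examples by Sommers, Gopalakrishnan, Gullans and Huse. The proof rests on a finite cell formula, which reads off the tension from the minors of a single matrix. The formula also shows that the dynamics across a membrane is local away from the cusps of the tension, and that generic tensors of large local dimension attain the classical minimal cut.
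\end{abstract}

\maketitle

\section{Introduction}

In many quantum systems, the entanglement of a large region behaves like the energy of a surface. This picture appears in holography \cite{RT}, in random circuits \cite{JHN,NRVH} and in chaotic lattice dynamics \cite{ZN}. For a circuit the surface, called the \emph{entanglement membrane}, lies in space-time. Its energy per unit area is a function $\varphi(\nu)$ of its normal, the \emph{membrane tension}. For a circuit without randomness this function is usually out of reach. The main exceptions are dual-unitary circuits \cite{BKP,ZN} and their generalizations \cite{JKI,RRC1,RRC2}, where identities satisfied by the gates make $\varphi$ piecewise linear.

This paper is concerned with stabilizer circuits, built from Clifford gates, ancillas and Pauli measurements, that are periodic in space and time. We view such a circuit as a $\Z^D$-periodic tensor network. Restricted to a large convex region $nK$, the network defines a state on its open legs. A hyperplane $nH$ with unit normal $\nu$ divides the legs into two groups, and the tension is defined by the asymptotic formula
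\begin{equation}\label{intro:asymptotic}
\varphi(\nu)=\lim_{n\to\infty}\frac{\text{entanglement entropy between the two groups}}{\mathcal H^{D-1}(nK\cap nH)}\,.
\end{equation}

Sommers, Gopalakrishnan, Gullans and Huse \cite{SGGH} investigated these circuits for $D=2,3$. In all the examples they examined, the tension is piecewise linear, like that of a classical lattice model at zero temperature. They explained this by a property they call full multi-unitarity: apart from the cusps of $\varphi$, the evolution in the direction $\nu$ is unitary and local on a subspace of extensive entropy. They proved the property for several circuits, but had no general construction for larger unit cells. It was also unclear which tensions occur. For $D=2$ their examples have at most three cusps, and those with three always have an extra symmetry. Circuits with four and five cusps were later built from dual-unitary gates in \cite{RRC2}.

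Our aim is to answer these questions for all periodic stabilizer circuits. We show that $\varphi$ is always \emph{crystalline}, that is, the support function of a polytope $W$. We also show that the possible polytopes are exactly the centrally symmetric ones with integer vertices (Theorem~\ref{thm:main}). The main tool is a finite substitute for \eqref{intro:asymptotic}. The tensors of one period define a square matrix $M$ of Laurent polynomials over $\F$. If $\Delta$ is the greatest common divisor of its largest nonzero minors and $N$ is the Newton polytope of $\Delta$, then
\begin{equation}\label{intro:cell}
\varphi(\nu)=\frac12\Big(\max_{a\in N}\langle\nu,a\rangle-\min_{a\in N}\langle\nu,a\rangle\Big)\,,
\end{equation}
see Proposition~\ref{prop:cell}. From the same matrix we obtain the locality of the dynamics across the membrane (Proposition~\ref{prop:local}). These results concern flat membranes. We make no claim about the minimal membrane formula for regions of general shape.

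The description of periodic stabilizer systems by Laurent polynomials is standard \cite{Haah,SVW}. For Clifford automata with one qubit per site on the line, \cite{GUWZ} shows that entanglement is generated at a rate given by the degree of the trace. Newton polygons are known to compute directional entropies of algebraic $\Z^2$-actions, see \cite{EL,Milnor}, and \eqref{intro:cell} has the form of the Alexander norm of \cite{McMullen}. Here we have to relate the polytope to entanglement in finite regions, in all directions, and in the presence of measurements, which can make $M$ singular. The classical counterpart of $\varphi$ is the minimal cut tension of a periodic graph. Chambolle and Kreutz \cite{CK} proved that it is crystalline and described its polytope by periodic flows. We use their description to show that the two tensions agree for most periodic tensors when $p$ is large (Proposition~\ref{prop:cut}). For a fixed finite network with independent random stabilizer tensors, the agreement with the minimal cut is known \cite{NW}. Repeating a tensor can destroy it in finite networks \cite{CFSSM}.

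Section~\ref{sec:setting} introduces the model and states the results. The cell formula is proved in Section~\ref{sec:cell} and the main theorem in Section~\ref{sec:cryst}. Sections~\ref{sec:local} and \ref{sec:cut} deal with locality and with the minimal cut. We close with some explicit circuits.

\section{Setting and statement of the main results}\label{sec:setting}

\subsection{Notation}
Throughout, $p$ is a prime, $D\ge2$ and $d=D-1$. Entropies are taken in base $p$, and $\mathcal H^d$ is the $d$-dimensional Hausdorff measure. We write $R=\F[z_1^{\pm1},\dots,z_D^{\pm1}]$. When the last coordinate plays a special role, we put $u=(z_1,\dots,z_d)$ and $t=z_D$. We then set $R_0=\F[u^{\pm1}]$ and denote by $\kk$ its field of fractions. The Newton polytope of $\sum_a c_az^a\in R\setminus\{0\}$ is the convex hull of $\{a: c_a\neq0\}$. A vector $\nu$ \emph{exposes} the vertex $\zeta$ of a polytope if $\zeta$ is the only maximizer of $\langle\nu,\cdot\rangle$ on it. A direction is \emph{rational} if it contains a nonzero integer vector.

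\subsection{Stabilizer networks and their entanglement}
Let $G$ be a graph with vertex set $\mathcal V\subset\R^D$, without loops but possibly with multiple edges. We assume that $G$ is invariant under $\Z^D$, with finitely many orbits of vertices and $E$ orbits of edges, and we orient the edges periodically. For finite $\Omega\subset\mathcal V$, let $\partial\Omega$ be the set of edges with exactly one endpoint in $\Omega$.

Each edge carries a qudit of dimension $p$. Up to phases, its Pauli operators are labelled by pairs $(\xi,\eta)\in\F^2$, where $\xi$ is the exponent of the shift operator and $\eta$ that of the clock operator. The space $(\F^2)^{\partial\Omega}$ carries the sum of the symplectic forms $\xi\eta'-\eta\xi'$ of its edges, with a minus sign for the edges entering $\Omega$.

\begin{definition}
A \emph{periodic stabilizer network} on $G$ is a $\Z^D$-periodic choice of Lagrangian subspaces $L_v\subset(\F^2)^{\partial\{v\}}$, $v\in\mathcal V$. A \emph{web} on $\Omega$ is a labelling of the edges meeting $\Omega$ whose restriction to $\partial\{v\}$ lies in $L_v$ for all $v\in\Omega$. We denote by $L_\Omega\subset(\F^2)^{\partial\Omega}$ the space of boundary values of webs on $\Omega$.
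\end{definition}

The subspace $L_v$ determines a stabilizer tensor at $v$, up to Pauli operators. For a Clifford gate it is the graph of the associated symplectic map. Ancillas and Pauli measurements with a given outcome are stabilizer tensors as well, so every periodic stabilizer circuit is of this form. The name ``web'' is taken from \cite{BLNPR}. We use two standard facts, see \cite{FCYBC,NW}.
\begin{enumerate}[label=(S\arabic*)]
\item The contraction of the tensors in $\Omega$ is either zero or a stabilizer state with Lagrangian $L_\Omega$. It can be made nonzero by inserting Pauli operators on the inner edges, which corresponds to choosing possible measurement outcomes.
\item Let a stabilizer state on $A\sqcup B$ have Lagrangian $L$, and let $L^A,L^B\subset L$ consist of the elements supported in $A$ and in $B$. The Schmidt spectrum is flat, so that all R\'enyi entropies equal the logarithm $S$ of the Schmidt rank, and
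\begin{equation}\label{eq:entropy}
S=\#B-\dim L^B=\tfrac12\big(\dim L-\dim L^A-\dim L^B\big)\,.
\end{equation}
\end{enumerate}

\begin{definition}
Let $\sigma:\mathcal V\to\{0,1\}$ and let $\Omega\subset\mathcal V$ be finite. Put an edge of $\partial\Omega$ in $A$ or in $B$ according to whether $\sigma$ is $0$ or $1$ at its endpoint \emph{outside} $\Omega$. We denote by $S(\Omega,\sigma)$ the entropy \eqref{eq:entropy} of $L_\Omega$. For bounded $\Omega\subset\R^D$ we set $S(\Omega,\sigma)=S(\Omega\cap\mathcal V,\sigma)$. Finally, $\sigma_{\nu,c}$ is the indicator function of $\{\langle\nu,x\rangle\ge c\}$.
\end{definition}

Each $L_v$ is defined by $\deg v$ independent linear equations, which we choose periodically. Let $z^a$ act on labellings by $(z^aw)(e)=w(e+a)$. One period contains $2E$ unknowns and $2E$ equations, so the equations of the network form a matrix $M\in R^{2E\times2E}$.

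\begin{definition}\label{def:Delta}
Let $r$ be the rank of $M$ over the field of fractions of $R$. We denote by $\Delta$ the greatest common divisor of the $r\times r$ minors of $M$ (with $\Delta=1$ if $r=0$), and by $N$ its Newton polytope. We define $\varphi:\R^D\to[0,\infty)$ by \eqref{intro:cell}.
\end{definition}

\subsection{The main results}
The first statement identifies $\varphi$ with the membrane tension.

\begin{proposition}\label{prop:cell}
Let $K\subset\R^D$ be a convex body and let $H=\{\langle\nu,x\rangle=c\}$, $|\nu|=1$, be a hyperplane meeting its interior. Then, as $n\to\infty$,
\begin{equation}\label{eq:cell}
S(nK,\sigma_{\nu,nc})=\varphi(\nu)\,\mathcal H^d(K\cap H)\,n^d+o(n^d)\,.
\end{equation}
If the direction of $\nu$ is rational, the error is $O(n^{d-1})$.
\end{proposition}

\begin{remark}
For a unitary circuit with $D=2$, take $K=[-\rho,\rho]\times[0,1]$ with $\rho$ large, and let $H$ pass through $(0,0)$ and $(v,1)$. The left-hand side of \eqref{eq:cell} is then the operator entanglement of $n$ periods of the evolution, with the input cut at $0$ and the output cut at $vn$. Thus the line tension of \cite{JHN,SGGH}, per period, is $\mathcal E(v)=\varphi(1,-v)$.
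\end{remark}

\begin{theorem}\label{thm:main}
Let $p$ be a prime and $D\ge2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The tension of every periodic stabilizer network is the support function of a polytope $W=-W$ with vertices in $\Z^D$.
\item Conversely, every such polytope is obtained from some network.
\item If $W\neq\{0\}$ and $e_D$ exposes a vertex $(g,q)\in\Z^d\times\Z$ of $W$, the network can be chosen to be a unitary Clifford automaton with $q$ qudits per site and with $x_D$ as time. It consists of controlled-phase gates, on-site gates and a translation of one register by $g$.
\end{enumerate}
\end{theorem}

We next regard a primitive vector $\nu\in\Z^D$ as a time direction, and send the maximally mixed state through $n$ layers of the network. The output is the maximally mixed state of a stabilizer code. We call the evolution of its logical operators \emph{local} if the following holds: there are finitely many finitely supported logical Pauli operators whose translates generate a subgroup of full rank, and one layer maps this subgroup onto itself. These operators then spread at bounded speed, forwards and backwards in time. Section~\ref{sec:local} gives the algebraic formulation.

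\begin{proposition}\label{prop:local}
Let $\nu\in\Z^D$ be primitive. For all large $n$, the entropy of the output per unit cell equals $\varphi(\nu)$, and a further layer acts on the logical operators by an automorphism that does not depend on $n$. If $\nu$ exposes a vertex of $W$, this automorphism is local.
\end{proposition}

The last condition fails only on finitely many hyperplanes. In the language of \cite{SGGH}, the network is therefore fully multi-unitary, and the normal cones at the vertices of $W$ play the role of the light sectors.

Finally, let $\tau_e\in\R^D$ be the vector from the tail to the head of the edge $e$. We set
\begin{equation}\label{eq:flows}
W_{\rm cut}=\Big\{\sum_{e}\alpha_e\tau_e:\ \alpha\text{ is a periodic flow, conserved at each vertex, } |\alpha_e|\le1\Big\}\,,
\end{equation}
where the sum runs over one period.

\begin{proposition}\label{prop:cut}
One always has $W\subset W_{\rm cut}$. If the Lagrangians of one period are chosen independently and uniformly at random, then $W=W_{\rm cut}$ with probability at least $1-C/p$, where $C$ depends only on $G$.
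\end{proposition}

\section{Proof of Proposition \ref{prop:cell}}\label{sec:cell}

We first compute the entropy of a horizontal slab by linear algebra, and then pass to convex bodies by subadditivity. We begin with two elementary properties of $S$.

\begin{lemma}\label{lem:elementary}
Let $\Omega\subset\mathcal V$ be finite.
\begin{enumerate}[label={\rm(\roman*)}]
\item $|S(\Omega,\sigma)-S(\Omega,\sigma')|$ is at most the number of edges of $\partial\Omega$ at whose outer endpoint $\sigma\neq\sigma'$.
\item Let $\Omega_1,\dots,\Omega_m\subset\Omega$ be disjoint, $m\ge0$. Let $\mathcal C$ be the set of edges $xy$ that meet $\Omega$, satisfy $\sigma(x)\ne\sigma(y)$, and do not have both endpoints in the same $\Omega_i$. Then
\[
S(\Omega,\sigma)\le\sum_{i=1}^mS(\Omega_i,\sigma)+\#\mathcal C\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Moving one qudit from $A$ to $B$ changes the Schmidt rank by a factor of at most $p$, which gives (i).

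For (ii), insert Pauli operators so that the contraction over $\Omega$ is nonzero. The contraction over each $\Omega_i$ is then nonzero too. By (S2) it splits into two tensors, joined by a bond of dimension $p^{S(\Omega_i,\sigma)}$. Colour them $0$ and $1$ according to the legs they carry. Colour the other vertices of $\Omega$ by $\sigma$, and the open end of each edge of $\partial\Omega$ by the value of $\sigma$ at its outer endpoint. Let $xy$ be an edge not contained in any $\Omega_i$. Its end at $x$ has colour $\sigma(y)$ if $x\in\bigcup_i\Omega_i$, and colour $\sigma(x)$ otherwise. Hence only the $m$ bonds and edges of $\mathcal C$ can join different colours. The product of their dimensions bounds the Schmidt rank.
\end{proof}

For finite $Y\subset\Z^d$, let $b(Y)$ be the number of points of $Y$ that have a neighbour outside $Y$.

\begin{lemma}\label{lem:truncation}
Let $P$ be a matrix over $R_0$ whose kernel over $\kk$ has dimension $\kappa$. Regard $P$ as a translation invariant system of equations on $\Z^d$, and let $P_Y$ be the system obtained by keeping only the unknowns and equations located in $Y$. Then $\dim_{\F}\ker P_Y=\kappa\,\#Y+O(b(Y))$.
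\end{lemma}

\begin{proof}
The kernel of $P$ contains $\kappa$ vectors with entries in $R_0$ that are independent over $R_0$. Their translates are independent over $\F$, and $\kappa\#Y-O(b(Y))$ of them are supported in $Y$. This is the lower bound.

If $P$ has $s$ columns, then $s-\kappa$ of them are independent over $R_0$. So $P$ is injective on finitely supported vectors that use only these components. On vectors supported in $Y$, at a distance from $\Z^d\setminus Y$ exceeding the range of $P$, the maps $P$ and $P_Y$ agree. Hence $\operatorname{rank}P_Y\ge(s-\kappa)\#Y-O(b(Y))$, which is the upper bound.
\end{proof}

We now introduce the transfer relation in the direction $e_D$. The $j$-th \emph{layer} consists of the vertices with $j\le x_D<j+1$. An edge \emph{crosses level} $j$ if one endpoint has $x_D<j$ and the other has $x_D\ge j$. The finitely supported labellings of a $\Z^d$-periodic set of edges form a free $R_0$-module, and we extend scalars to $\kk$.

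Let $V$ be the resulting $\kk$-space of labellings of the edges crossing level $0$. By translation we identify it with the corresponding space at any other level. Let $X$ be the $\kk$-space of labellings of the edges that meet layer $0$ or cross level $0$, subject to the equations at the vertices of that layer. Restriction to the levels $0$ and $1$ gives linear maps $\rho_0,\rho_1:X\to V$. We set
\[
\Gamma=\{(\rho_0w,\rho_1w):w\in X\}\subset V\times V\,.
\]
The $n$-fold composition $\Gamma^n$ of this relation is the space of boundary values of the webs, over $\kk$, on $n$ consecutive layers.

\begin{lemma}\label{lem:transfer}
There are a decomposition $V=V'\oplus V''$ and an automorphism $U$ of $V'$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Gamma$ is the direct sum of the graph of $U$ and of a relation on $V''$. There are subspaces $V_-,V_+\subset V''$ such that $\Gamma^n=\operatorname{graph}(U^n)\oplus(V_-\times V_+)$ for all $n>\dim V$.
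\item $\Delta=\det(t-U)$ up to a unit of $\kk[t^{\pm1}]$. In particular, $\dim V'=2\varphi(e_D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1}{Proof of (i)} By Kronecker's normal form of matrix pencils \cite[Chapter XII]{Gantmacher}, which holds over any field, the pair $(\rho_0,\rho_1)$ is the direct sum of a pair of isomorphisms $X'\to V'$ and of pairs of the following types:
\begin{enumerate}[label=(\alph*)]
\item $(1,J)$ on $\kk^j$, with $J$ nilpotent;
\item $(J,1)$ on $\kk^j$, with $J$ nilpotent;
\item the maps $\kk^{j+1}\to\kk^j$ that delete the last and the first coordinate;
\item the maps $\kk^j\to\kk^{j+1}$ that append a zero at the end and at the beginning.
\end{enumerate}
Let $U=\rho_1\rho_0^{-1}$ on $V'$. For $n>\dim V$, the $n$-th power of the relation of such a block is, respectively, $\kk^j\times0$, $\;0\times\kk^j$, $\;\kk^j\times\kk^j$ and $0\times0$. This proves (i).

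\step{2}{Proof of (ii)} The ring $R$ is factorial and $\kk[t^{\pm1}]$ is a localization of it. So $\Delta$ is also the greatest common divisor of the largest nonzero minors of $M$ over $\kk[t^{\pm1}]$. Up to a unit, this divisor is not affected by invertible row and column operations, nor by adding or removing identity blocks and zero rows.

Give each layer its own copy of the labels that it uses, and add the equations that identify consecutive copies. This changes $M$ only by the above operations. The equations at the vertices now have coefficients in $\kk$. Solving them restricts the unknowns to $X$, and the remaining equations are given by the pencil $\rho_1-t\rho_0$.

Each block of type (a)--(d) of this pencil has a minor of maximal size equal to $\pm$ a power of $t$. The remaining block has determinant $\det(t-U)$, up to a unit. Hence $\Delta=\det(t-U)$ up to a unit. Since $U$ is invertible, the largest and smallest exponents of $t$ in $\Delta$ differ by $\dim V'$. By \eqref{intro:cell} this difference is $2\varphi(e_D)$.
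\end{proof}

Fix an integer $n_0$ larger than $\dim V$ and than the length of every edge. For finite $Y\subset\Z^d$ and integers $a_-,a_+\ge n_0$, let
\[
Z(Y,a_-,a_+)=\big(Y+[0,1)^d\big)\times[-a_-,a_+)\,.
\]
We abbreviate $\sigma_0=\sigma_{e_D,0}$ and $Y_\ell=\{0,\dots,\ell-1\}^d$.

\begin{lemma}\label{lem:slab}
The number $\varphi(e_D)$ is an integer. Moreover:
\begin{enumerate}[label={\rm(\roman*)}]
\item For fixed $a_\pm$ we have $S(Z(Y,a_-,a_+),\sigma_0)=\varphi(e_D)\,\#Y+O(b(Y))$.
\item There is $C$, independent of $a_\pm$ and $\ell$, with $S(Z(Y_\ell,a_-,a_+),\sigma_0)\ge\varphi(e_D)\ell^d-C\ell^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1}{Proof of (i) and integrality} For a set $T$ of edges, let $m(T)$ be the dimension of the space of webs on $Z(Y,a_-,a_+)$ that vanish on $T$. The two expressions in \eqref{eq:entropy} read
\begin{equation}\label{eq:webs}
S=\#B-m(A)+m(A\cup B)=\tfrac12\big(m(\emptyset)-m(A)-m(B)+m(A\cup B)\big)\,.
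\end{equation}
Up to $O(b(Y))$ lateral edges, $A$ consists of the edges through the bottom of the slab and $B$ of those through its top. Hence each $m(T)$ in \eqref{eq:webs} is the nullity of a system that differs from one as in Lemma~\ref{lem:truncation} by $O(b(Y))$ unknowns and equations. It follows that $m(T)=\kappa(T)\#Y+O(b(Y))$, where $\kappa(T)$ is the dimension over $\kk$ of the corresponding space of webs on the infinite slab.

Thus $S=\gamma\,\#Y+O(b(Y))$ for some $\gamma$. The first expression in \eqref{eq:webs} shows that $\gamma$ is an integer. With $n=a_-+a_+$, the second gives
\[
2\gamma=\dim\Gamma^n-\dim\big(\Gamma^n\cap(V\times0)\big)-\dim\big(\Gamma^n\cap(0\times V)\big)\,.
\]
By Lemma~\ref{lem:transfer}, the right-hand side equals $\dim V'=2\varphi(e_D)$.

\step{2}{Proof of (ii)} The set $Z(Y_{h\ell},a_-,a_+)$ is the disjoint union of $h^d$ integer translates of $Z(Y_\ell,a_-,a_+)$. In Lemma~\ref{lem:elementary}(ii), the edges of $\mathcal C$ cross both level $0$ and a lateral wall of a translate. There are at most $Ch^d\ell^{d-1}$ of them, with $C$ independent of $a_\pm$. Therefore
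\[
h^{-d}S(Z(Y_{h\ell},a_-,a_+),\sigma_0)\le S(Z(Y_\ell,a_-,a_+),\sigma_0)+C\ell^{d-1}\,.
\]
By (i), the left-hand side tends to $\varphi(e_D)\ell^d$ as $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
Since $H$ meets the interior of $K$, the sections of $K$ parallel and close to $H$ contain balls of a fixed radius. Hence there is $\varepsilon>0$ with the following property:
\begin{itemize}
\item[$(*)$] for $1\le h\le\varepsilon n$, the number of vertices within distance $h$ of $nH$ and within bounded distance of $\partial(nK)$ is $O(hn^{d-1})$.
\end{itemize}
The same bound holds for the points of $\Z^D$.

\step{1}{Rational directions} Let $\nu'$ be the primitive integer vector in the direction of $\nu$. Then $\varphi(\nu)\mathcal H^d(K\cap H)$ is $\varphi(\nu')$ times the area of $K\cap H$ measured in cells of the lattice $\Z^D\cap\nu^\perp$. This quantity is invariant under a change of basis of $\Z^D$, which acts on $\Delta$ by a monomial substitution. So we may assume $\nu=e_D$.

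Translate $nK$ by an integer vector to a set $K_n$, contained in a ball of radius $O(n)$ about the origin, so that the cutting hyperplane has height in $[0,1)$. By $(*)$ and Lemma~\ref{lem:elementary}(i), we may replace the cut by $\sigma_0$ at the cost of $O(n^{d-1})$.

Write $Z(Y)=Z(Y,n_0,n_0)$. Fix an integer $h$ such that $Q_n=[-hn,hn)^D$ contains $K_n$ for all $n$, and set
\[
Y=\{y\in\Z^d:Z(\{y\})\subset K_n\},\qquad Y'=\{y\in\Z^d:Z(\{y\})\subset Q_n\setminus K_n\}\,.
\]
Put $\mathcal A=\mathcal H^d(K\cap H)$. By $(*)$,
\[
\#Y=\mathcal An^d+O(n^{d-1}),\qquad \#Y'=(2hn)^d-\mathcal An^d+O(n^{d-1}),
\]
and $b(Y),b(Y')=O(n^{d-1})$. We apply Lemma~\ref{lem:elementary}(ii) first to $Z(Y)\subset K_n$, and then to the two subsets $K_n$ and $Z(Y')$ of $Q_n$. In both cases $\#\mathcal C=O(n^{d-1})$, so that
\begin{align*}
S(K_n,\sigma_0)&\le S(Z(Y),\sigma_0)+O(n^{d-1})\,,\\
S(Q_n,\sigma_0)&\le S(K_n,\sigma_0)+S(Z(Y'),\sigma_0)+O(n^{d-1})\,.
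\end{align*}
We evaluate the terms with $Z(Y)$ and $Z(Y')$ by Lemma~\ref{lem:slab}(i), and bound $S(Q_n,\sigma_0)$ from below by Lemma~\ref{lem:slab}(ii). This gives $S(K_n,\sigma_0)=\varphi(e_D)\mathcal An^d+O(n^{d-1})$.

\step{2}{Arbitrary directions} Fix a point of $H$ in the interior of $K$. Let $H'$ be a hyperplane through this point whose unit normal $\nu'$ has rational direction and is close to $\nu$. Near $nK$, the two cuts differ only within distance $O(n|\nu-\nu'|+1)$ of $nH$. By $(*)$ and Lemma~\ref{lem:elementary}(i), the two entropies differ by at most $C|\nu-\nu'|n^d+O(n^{d-1})$, with $C$ independent of $\nu'$. We apply Step~1 to $H'$, let $n\to\infty$, and then let $\nu'\to\nu$. Since $\varphi(\nu')\mathcal H^d(K\cap H')\to\varphi(\nu)\mathcal H^d(K\cap H)$, we obtain \eqref{eq:cell}.
\end{proof}

\section{Crystallinity of the membrane tension}\label{sec:cryst}

\begin{proof}[Proof of Theorem \ref{thm:main}]
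We first prove (i). We then construct the automaton in (iii) and deduce (ii).

\step{1}{Proof of (i)} By \eqref{intro:cell}, $\varphi$ is the support function of the centrally symmetric polytope
\begin{equation}\label{eq:W}
W=\tfrac12(N-N)\,.
\end{equation}
Lemma~\ref{lem:slab}, applied in every basis of $\Z^D$, shows that $\varphi$ is integer-valued on $\Z^D$. The integrality of the vertices follows as for Thurston's norm \cite{Thurston}. If $\zeta$ is a vertex of $W$, then $\varphi=\langle\zeta,\cdot\rangle$ on a nonempty open cone. This cone contains points $a,a+e_1,\dots,a+e_D$ with $a\in\Z^D$. Hence $\zeta_i=\varphi(a+e_i)-\varphi(a)\in\Z$.

\step{2}{The automaton} Let $W$ and $(g,q)$ be as in (iii), so that $q\ge1$. Summing $z^a$ over the vertices $a$ of $W$, we obtain a Laurent polynomial
\begin{equation}\label{eq:f}
f=u^gt^q+u^{-g}t^{-q}+\sum_{|j|<q}f_j(u)\,t^j,\qquad f_{-j}(u)=f_j(u^{-1})\,.
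\end{equation}
The coefficient $f_0$ has no constant term, because $0$ is not a vertex of $W$.

Place $q$ qudits, or registers, numbered $0,\dots,q-1$, at each site of $\Z^d$. One period of the evolution consists of the following operations.
\begin{enumerate}[label=(\arabic*)]
\item For each $0\le j<q$, each monomial $u^a$ of $f_j$ and each site $y$, apply a controlled-phase gate between register $0$ at $y$ and register $j$ at $y+a$. For $j=0$, use only one of the two monomials $u^{\pm a}$.
\item Apply the Fourier transform to register $0$, and translate this register by $g$.
\item Renumber the registers cyclically, so that $j+1$ becomes $j$ and $0$ becomes $q-1$.
\end{enumerate}
The gates in (1) commute. Each of them consists of two copy tensors joined by an edge that carries a Fourier kernel, so the evolution is a $\Z^D$-periodic stabilizer network.

\step{3}{Proof of (iii)} A controlled-phase gate adds the label $\xi$ of each of its two qudits to the label $\eta$ of the other. The Fourier transform maps $(\xi,\eta)$ to $(-\eta,\xi)$. All labels within one period are determined by the input labels $(\xi_j,\eta_j)_{0\le j<q}$, through equations with unit leading coefficients. After eliminating them, the equations of the network become
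\begin{align*}
t\xi_j&=\xi_{j+1}, & t\eta_j&=\eta_{j+1}+f_{-j-1}\xi_0\qquad(0\le j\le q-2),\\
t\xi_{q-1}&=-u^{-g}\Big(\eta_0+\sum_{j=0}^{q-1}f_j\xi_j\Big), & t\eta_{q-1}&=u^{-g}\xi_0\,.
\end{align*}
We solve for all unknowns in terms of $\xi_0$, again dividing only by units:
\[
\xi_j=t^j\xi_0,\qquad \eta_0=\Big(u^{-g}t^{-q}+\sum_{j=1}^{q-1}f_{-j}t^{-j}\Big)\xi_0\,.
\]
The one remaining equation, the one for $t\xi_{q-1}$, becomes $f\xi_0=0$. Hence $\Delta=f$ up to a unit, and we may take $N=W$. Since $W=-W$, formula \eqref{eq:W} shows that the polytope of this network is $W$.

\step{4}{Proof of (ii)} A network without edges gives $W=\{0\}$. For any other $W$, choose a primitive integer vector that exposes a vertex, and a basis of $\Z^D$ in which it defines the last coordinate. Then apply (iii).
\end{proof}

\section{Locality of the dynamics across the membrane}\label{sec:local}

After a change of basis we may assume that $\nu=e_D$. Pauli operators on the output of $n$ layers are elements of $V$. The stabilizers of the output are the images of the identity, and the logical operators are the images of arbitrary input operators, taken modulo stabilizers. Thus the logical space is
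\[
\Lambda_n=\{w':(w,w')\in\Gamma^n\text{ for some }w\}\big/\{w':(0,w')\in\Gamma^n\}\,.
\]
An automorphism of $\Lambda_n$ is local if it maps onto itself a finitely generated $R_0$-submodule that spans $\Lambda_n$ over $\kk$, with generators and their evolution represented by finitely supported labellings.

\begin{proof}[Proof of Proposition \ref{prop:local}]
\step{1}{The plateau} The entropy of the output of a maximally mixed input is the entanglement entropy between the top and the bottom of the slab. By Lemma~\ref{lem:slab}(i), it equals $\varphi(e_D)$ per unit cell for every $n\ge2n_0$. By Lemma~\ref{lem:transfer}(i),
\[
\Lambda_n=(V'\oplus V_+)/V_+\cong V'
\]
for these $n$, and a further layer acts on this space by $U$.

\step{2}{Locality} The face of $N-N$ in the direction $e_D$ is the difference of the top and bottom faces of $N$. If $e_D$ exposes a vertex of $W$, both of these faces are therefore points. In other words, the highest and lowest coefficients of $\Delta$ in the variable $t$ are units of $R_0$. By Lemma~\ref{lem:transfer}(ii), $\det(t-U)$ then has coefficients in $R_0$, and its constant term is a unit.

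Let $\lambda_1,\dots,\lambda_\delta$ be a basis of $V'$, and let $\Lambda^0$ be the $R_0$-module generated by the vectors $U^j\lambda_i$ with $0\le j<\delta$. By the Cayley--Hamilton theorem, $U\Lambda^0\subset\Lambda^0$ and $U^{-1}\Lambda^0\subset\Lambda^0$. The generators of $\Lambda^0$, and the webs that realize their evolution through one layer in either direction, involve finitely many elements of $\kk$. After multiplying all the $\lambda_i$ by a common denominator in $R_0$, they are finitely supported.
\end{proof}

This use of the vertices of a Newton polytope to obtain finite generation is familiar from the work of Bieri and Groves \cite{BG}.

\section{Comparison with the minimal cut}\label{sec:cut}

We use the following result of Chambolle and Kreutz \cite[Theorem 2.7 and the dual representation in its proof]{CK}. Let $Q^\nu_n$ be a cube of side $n$, centred at $0$, with two faces normal to $\nu$. For $\sigma:\mathcal V\to\{0,1\}$, count the edges $xy$ with $x\in Q_n^\nu$, $\sigma(x)=1$ and $\sigma(y)=0$. Minimize this number over all $\sigma$ that agree with $\sigma_{\nu,0}$ outside $Q^\nu_{(1-\delta)n}$, divide by $n^d$, and let $n\to\infty$ and then $\delta\to0$. The limit is the support function of the polytope $W_{\rm cut}$ in \eqref{eq:flows}.

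\begin{proof}[Proof of Proposition \ref{prop:cut}]
\step{1}{The inclusion} For $\sigma$ as above, $S(Q^\nu_n,\sigma_{\nu,0})=S(Q_n^\nu,\sigma)$. By Lemma~\ref{lem:elementary}(ii) with $m=0$, this is at most the number of cut edges meeting $Q^\nu_n$. That number exceeds the above count by $O(n^{d-1})$. Proposition~\ref{prop:cell} now gives $W\subset W_{\rm cut}$.

\step{2}{One network for each vertex} Let $\zeta$ be a vertex of $W_{\rm cut}$, exposed by $\nu$. The polytope of circulations with $|\alpha_e|\le1$ on the finite graph $G/\Z^D$ has integer vertices. So $\zeta$ comes from a flow with values in $\{-1,0,1\}$. Decompose this flow into edge-disjoint directed cycles $c$ of $G/\Z^D$, and let $\tau_c\in\Z^D$ be the displacement along $c$. After discarding the cycles with $\tau_c=0$, we still have $\zeta=\sum_c\tau_c$.

At each vertex, join consecutive edges of these cycles by wires. On each unused edge, impose $\xi=0$ at the tail and $\eta=0$ at the head. This defines Lagrangians $L_v$. The equations split over the unused edges and the cycles, so that, up to a unit,
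\[
\det M=\prod_c\det\big(1-z^{\tau_c}g_c\big)\qquad\text{with } g_c\in GL_2(\F)\,.
\]
The factor of $c$ has Newton polytope $[0,2\tau_c]$. Hence $\det M$ contains two monomials $z^a$ and $z^{a'}$ with $\langle\nu,a-a'\rangle\ge2\langle\nu,\zeta\rangle$.

\step{3}{Genericity} The coefficient of a given monomial in $\det M$ is linear in the Pl\"ucker coordinates of each $L_v$ in one period. Its vanishing is thus a closed condition on the product of the Lagrangian Grassmannians, which is geometrically irreducible.

Consider the dense open cell on which each $L_v$ is the graph of a symmetric matrix, after absorbing the signs of the symplectic form. A Lagrangian Grassmannian of rank $s$ has $\prod_{i=1}^s(p^i+1)$ points over $\F$, of which $p^{s(s+1)/2}$ lie in its cell. So our cell contains a fraction at least $1-C/p$ of all choices. On the cell, the coefficients of $\det M$ are polynomials of degree at most $2E$ in the entries of the symmetric matrices. By Step~2 and irreducibility, the coefficients of $z^a$ and $z^{a'}$ are nonzero polynomials.

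By the Schwartz--Zippel lemma, with probability at least $1-C/p$ these coefficients are nonzero for all vertices $\zeta$ simultaneously. On this event $\Delta=\det M$, and $\varphi(\nu)\ge\langle\nu,\zeta\rangle$ for every vertex $\zeta$ and its vector $\nu$. Since $W\subset W_{\rm cut}$ and $\nu$ exposes $\zeta$, this forces $\zeta\in W$. Hence $W=W_{\rm cut}$.
\end{proof}

\section{Explicit examples}

We list some automata given by the construction of Section~\ref{sec:cryst}. Each is specified by its polynomial \eqref{eq:f}, has $g=0$, and is defined for every $p$.

\begin{example}[Two cusps]
For $f=t+t^{-1}+u+u^{-1}$ we obtain $\mathcal E(v)=\max\{1,|v|\}$, the line tension of a dual-unitary circuit.
\end{example}

\begin{example}[Three cusps and no extra symmetry]
With two qudits per site, take
\[
f=t^2+t^{-2}+(u^2+u^{-3})\,t+(u^{-2}+u^3)\,t^{-1}\,.
\]
Then $W$ is the hexagon with vertices $\pm(3,-1)$, $\pm(2,1)$, $\pm(0,2)$, and
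\[
\mathcal E(v)=\max\{2|v|,|2-v|,|3+v|\}=\tfrac12\big(|1+2v|+|2+v|+|3-v|\big)\,.
\]
The edge vectors $(-1,2)$, $(-2,1)$, $(-3,-1)$ have pairwise determinants $3$, $5$ and $7$. As these are distinct, a linear symmetry of $W$ preserves each edge direction, and is therefore $\pm1$. This is a ``monoclinic'' tri-unitary circuit, of the kind anticipated but not found in \cite{SGGH}.
\end{example}

\begin{example}[Flow directions]
For some of their models, the authors of \cite{SGGH} write the tension as a sum of contributions from independent flow directions. For $D=2$ this is always possible. Indeed, a centrally symmetric lattice polygon is a sum of segments, so that $\varphi(\nu)=\frac12\sum_i|\langle\nu,a_i\rangle|$ with $a_i\in\Z^2$. By Theorem~\ref{thm:main}(iii), the number of directions can be arbitrarily large.

For $D=3$ such a decomposition may not exist. The polynomial $f=\sum_{i=1}^3(z_i+z_i^{-1})$ defines an automaton with one qudit per site and $\varphi(\nu)=\max_i|\nu_i|$. Its polytope is an octahedron, which has triangular faces and hence is not a sum of segments.
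\end{example}

\end{document}
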